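# A Short Proof of the Classification of Symbolic Transition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Majumdar, and Raskin arranged infinite-state systems into five classes, STS1–5. They showed that each class is characterized both by the finite index of a state equivalence and by the termination of a symbolic semi-algorithm. We give a short, self-contained proof of this classification. One counting lemma reduces each case to a comparison of two equivalence relations.

**STS1, STS2.** For bisimilarity and similarity, the comparison uses the least generated set that contains a given state.

**STS3.** For trace equivalence, it uses the least set in a descending chain. This replaces the translations between the μ-calculus and Büchi automata in the original proof. It covers infinite traces and infinite branching, and shows that finite traces define the same class.

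**STS4, STS5.** For distance equivalence and bounded-reach equivalence, the two relations are equal by definition.

## 0 Introduction

A symbolic algorithm explores an infinite state space by computing with sets of states. Typically it applies a few operations to the observable sets until nothing new appears. The main theorem of Henzinger, Majumdar, and Raskin [HMR01] determines exactly when five such procedures stop. Its hardest case concerns trace equivalence. There the procedure looks only finitely many steps ahead, while the equivalence also compares infinite traces, and König's lemma is unavailable because a state may have infinitely many successors. We show that the finiteness of the generated family of sets settles this case directly.

### 0.1 Symbolic Transition Systems

**Definition: Symbolic transition system.** A *symbolic transition system* $\mathcal S$ has a set $Q$ of states, a successor function $\delta:Q\to 2^Q$, and a collection of *regions*, each denoting a subset of $Q$. A finite set $P$ of regions, the *observables*, covers $Q$ and is closed under complement. The regions are effectively closed under intersection, difference, and
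$$\mathit{Pre}(X)=\{u\in Q\mid \delta(u)\cap X\neq\emptyset\}.$$
Emptiness of a region and membership in a region are decidable. □

All tests below depend only on the sets that regions denote, so we identify a region with its set. The tests are effective by means of difference and emptiness. A *path* is a nonempty finite or infinite sequence $u_0u_1\ldots$ with $u_{k+1}\in\delta(u_k)$. Its *length* is its number of transitions. A set $\delta(u)$ may be empty or infinite.

### 0.2 Background Definitions

**Symbolic semi-algorithms.** For $1\le i\le4$, the semi-algorithm Closure$i$ starts with $T_0=P$. It forms $T_{n+1}$ by adding to $T_n$ the sets in row $i$ below, for all $X,Y\in T_n$ and $p\in P$. It stops when $T_{n+1}=T_n$.

| $i$ | sets added | equivalence $\cong_i$ |
|---|---|---|
| 1 | $\mathit{Pre}(X),\ X\cap Y,\ X\setminus Y$ | bisimilarity |
| 2 | $\mathit{Pre}(X),\ X\cap Y$ | similarity |
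| 3 | $\mathit{Pre}(X),\ X\cap p$ | trace equivalence |
| 4 | $\mathit{Pre}(X)$ | distance equivalence |

The fifth semi-algorithm, Reach, corresponds to bounded-reach equivalence $\cong_5$. For each $p\in P$, it computes the sets $\mathit{Pre}^{\le n}(p)=\bigcup_{k\le n}\mathit{Pre}^k(p)$ until two consecutive ones agree.

The equivalence $\cong_i$ is defined in Section $i$. The class STS$i$ consists of the systems on which $\cong_i$ has finite index.

**Generated families.** For $i\le4$, let $F_i$ be the closure of $P$ under the operations in row $i$. Let $F_5=\{\mathit{Pre}^{\le n}(p)\mid p\in P,\ n\ge0\}$. Write $u\approx_i v$ if $u$ and $v$ lie in the same members of $F_i$.

**Lemma 0.** *The $i$-th semi-algorithm terminates iff $F_i$ is finite iff $\approx_i$ has finite index. In that case $\approx_i$ is decidable.*

**Proof.** For $i\le4$, the finite families $T_n$ increase to $F_i$, and each determines the next. So two consecutive ones agree iff $F_i$ is finite, and then they equal $F_i$. Likewise, each increasing chain $\mathit{Pre}^{\le n}(p)$ is constant from its first repetition on, because $\mathit{Pre}^{\le n+1}(p)=p\cup\mathit{Pre}(\mathit{Pre}^{\le n}(p))$. On termination all of $F_i$ has been computed, and membership tests decide $\approx_i$.

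A family of $m$ sets induces at most $2^m$ classes. Conversely, each member of $F_i$ is a union of $\approx_i$ classes, so $k$ classes allow at most $2^k$ members. □

### 0.3 Preview

We prove the following result. The logics $L_i$ and the procedure ModelCheck are recalled where they are used.

**Classification Theorem** [HMR01, Theorems 1A–5A and 1B–5B]. *Let $1\le i\le5$.*

- **A.** *The $i$-th semi-algorithm terminates on $\mathcal S$ iff $\mathcal S$ is in STS$i$. The equivalence $\cong_i$ is decidable on this class.*
- **B.** *Model checking for $L_i$ and its dual is decidable on STS$i$. For $i\le4$, ModelCheck terminates on every STS$i$ system and every $L_i$-formula.*

*Moreover, STS1 ⊊ STS2 ⊊ STS3 ⊊ STS4 ⊊ STS5.*

By Lemma 0, part A follows from two statements:

- **(S)** $u\cong_i v$ implies $u\approx_i v$.
- **(C)** If $F_i$ is finite, then $u\approx_i v$ implies $u\cong_i v$.

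Indeed, if $\cong_i$ has finite index, then so does $\approx_i$ by (S), and the semi-algorithm terminates. If it terminates, then (S) and (C) make $\cong_i$ equal to $\approx_i$, which is decidable and has finite index.

Part A also gives the inclusions between the classes, because $F_1\supseteq F_2\supseteq F_3\supseteq F_4$ and the members of $F_5$ are unions of members of $F_4$.

For strictness we use *countdown systems*. They have the states $\mathbb N\cup G$ with $G$ finite, the transitions $n+1\to n$, and further transitions specified in each example. Their regions are the finite and cofinite sets. All positive integers will have the same successors in $G$, so these regions are effectively closed under $\mathit{Pre}$.

**Remark: What is simplified.** The main saving is in class 3. The proof in [HMR01] has four stages:

1. Termination is related to the equivalence induced by a fragment of the μ-calculus.
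2. That fragment is translated into Büchi automata, following [EJS93].
3. Büchi automata are translated back into fixpoint equations, with correctness quoted from [BC96].
4. The equivalence induced by the automata is identified with trace equivalence.

Section 3.2 uses no logic, automaton, or quoted result. In classes 4 and 5, Lemma 0 makes the original sequences of approximating equivalences unnecessary. Numbering and comparisons refer to the arXiv version of [HMR01]; we have not compared the journal text. Its applications to hybrid automata and its separate undecidability result are not treated here.

**Remark: Earlier work.** Counting unions of equivalence classes is already the termination argument of [HMR01], and part B follows their reasoning. For classes 1 and 2 we merge the known arguments for partition refinement [BFH90] and simulation refinement [HHK95], whose key step goes back to Hennessy and Milner [HM85]. Ranzato and Tapparo [RT04] study families closed under such operations in general, and [AHM01] gives a related classification for games.

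The chain argument for class 3 is an elementary relative of modal saturation [BRV01], Esakia's lemma [Esa74], and the Mittag-Leffler condition for inverse limits. Gazda and Fokkink [GF09] prove related compactness results for image-finite and saturated systems. We know of no earlier proof of Theorem 3A by this route.

## 1 Class-1 Symbolic Transition Systems

The arguments of this section serve for class 2 as well.

### 1.1 Finite Characterization: Symmetric Simulations

**Definition: Bisimilarity.** A relation $\preceq$ on $Q$ is a *simulation* if, whenever $u\preceq v$, the two states lie in the same observables and every $u'\in\delta(u)$ has some $v'\in\delta(v)$ with $u'\preceq v'$. We write $u\cong_1v$ if a symmetric simulation relates $u$ to $v$. □

### 1.2 Symbolic State-space Exploration: Least Sets

Write $u\sqsubseteq_i v$ if every member of $F_i$ that contains $u$ also contains $v$. Thus $u\approx_i v$ iff $u\sqsubseteq_i v$ and $v\sqsubseteq_i u$.

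**Lemma 1.**

(a) *Every simulation is contained in $\sqsubseteq_2$, and every symmetric simulation in $\sqsubseteq_1$.*

(b) *If $i\in\{1,2\}$ and $F_i$ is finite, then $\sqsubseteq_i$ is a simulation. The relation $\sqsubseteq_1$ is symmetric.*

**Proof.** (a) The sets that are upward-closed under a simulation include the observables and are preserved by intersection and $\mathit{Pre}$. If the simulation is symmetric, they are also preserved by complement, and hence by difference.

(b) Let $u\sqsubseteq_i v$. The two states lie in the same observables, since $P$ is closed under complement. Given $u'\in\delta(u)$, let $X$ be the intersection of the members of $F_i$ that contain $u'$. There are finitely many of these, and at least one, so $X\in F_i$. Now $u\in\mathit{Pre}(X)\in F_i$, so $v$ has a successor $v'\in X$. By the choice of $X$, we have $u'\sqsubseteq_i v'$.

For symmetry, suppose that $Y\in F_1$ contains $v$ but not $u$. For an observable $p$ containing $u$, the set $p\setminus Y\in F_1$ contains $u$ but not $v$. □

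For $i=1$, part (a) gives (S) and part (b) gives (C).

**Theorem 1A.** *Closure1 terminates exactly on the systems in STS1, and bisimilarity is decidable on them.*

### 1.3 Decidable Properties: The μ-calculus

**Definition: μ-calculus.** The logic $L_1$ consists of the closed formulas of the grammar
$$\varphi::=p\mid\bar p\mid x\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\exists{\bigcirc}\varphi\mid\forall{\bigcirc}\varphi\mid\mu x.\varphi\mid\nu x.\varphi .$$
Here $\exists{\bigcirc}$ denotes $\mathit{Pre}$, and $\forall{\bigcirc}$ is its dual. The binders $\mu$ and $\nu$ denote least and greatest fixpoints. The *dual* of a logic consists of the negations of its formulas, so a decision procedure for either serves both. □

The procedure ModelCheck evaluates a formula recursively to a finite list of regions, which stands for its union.

- An observable gives a one-element list, and a variable gives the list assigned to it.
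- Disjunction joins lists, conjunction intersects their members pairwise, and $\exists{\bigcirc}$ applies $\mathit{Pre}$ to each member.
- The complements needed for $\bar p$ and $\forall{\bigcirc}$ are formed by subtracting all members of a list from each observable.
- A fixpoint is iterated, from the empty list for $\mu$ and from $P$ for $\nu$, until the union no longer changes.

Suppose that $F_1$ is finite and that the free variables are assigned lists over $F_1$. We show by induction on the formula that ModelCheck returns a list over $F_1$ with the correct union. This is immediate except at a fixpoint, whose body defines a monotone map $f$ on $2^Q$. By the induction hypothesis, the successive lists are over $F_1$ and denote $f^n(\emptyset)$ for $\mu$, or $f^n(Q)$ for $\nu$. This chain runs through the finitely many unions of members of $F_1$, so it reaches a fixpoint. Every fixpoint of $f$ lies between $f^n(\emptyset)$ and $f^n(Q)$ for all $n$, so the one reached is the least or the greatest, as required.

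Membership tests on the returned list answer any model-checking question.

**Theorem 1B.** *On STS1, ModelCheck terminates for all $L_1$-formulas and decides their model-checking problem.*

## 2 Class-2 Symbolic Transition Systems

### 2.1 Finite Characterization: Mutual Simulation

**Definition: Similarity.** We write $u\cong_2v$ if some simulation relates $u$ to $v$ and some simulation relates $v$ to $u$. □

### 2.2 Symbolic State-space Exploration: Least Sets Again

Apply Lemma 1 with $i=2$ to the pairs $(u,v)$ and $(v,u)$. Part (a) gives (S) and part (b) gives (C).

**Theorem 2A.** *Closure2 terminates exactly on the systems in STS2, and similarity is decidable on them.*

### 2.3 Decidable Properties: The Negation-free Fragment

The logic $L_2$ is $L_1$ without $\bar p$ and $\forall{\bigcirc}$. On its formulas, ModelCheck builds list entries by $\mathit{Pre}$ and intersection only. The induction of Section 1.3 therefore applies with $F_2$ in place of $F_1$.

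**Theorem 2B.** *On STS2, ModelCheck terminates for all $L_2$-formulas and decides model checking for $L_2$ and its dual.*

### 2.4 Example: A System outside STS1

Take the countdown system with $G=\{g\}$, a transition to $g$ from every state except $0$, and $P=\{Q,\emptyset\}$. The relation $Q\times(Q\setminus\{0\})$ is a simulation, so $\cong_2$ has at most two classes. But $F_1$ contains $Q\setminus\mathit{Pre}(Q)=\{0\}$, and hence all the sets $\mathit{Pre}^n(\{0\})=\{n\}$.

## 3 Class-3 Symbolic Transition Systems

The family $F_3$ need not be closed under intersection, so the proof of Lemma 1 does not apply. However, the prefixes of a single trace give a descending chain of sets, and a chain in a finite family has a least member.

### 3.1 Finite Characterization: Finite and Infinite Traces

**Definition: Trace equivalence.** The *observation* of a state is the intersection of the observables that contain it. Since $P$ is closed under complement, the observations partition $Q$, and each observable is a union of observations. The *trace* of a finite or infinite path is the sequence of observations of its states. We write $u\cong_3v$ if the paths from $u$ and the paths from $v$ have the same set of traces. □

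Thus a trace records the values of all observables at each position, as does the alphabet $2^P$ in the original proof. The last remark of Section 3.2 explains why this reading is necessary.

### 3.2 Symbolic State-space Exploration: Descending Chains

For a nonempty finite or infinite word $w=a_0a_1\ldots$ of observations, let $[w]$ be the set of states that start a path $u_0u_1\ldots$ with $u_k\in a_k$ at every position $k$ of $w$. Then
$$[a]=a,\qquad [aw]=a\cap\mathit{Pre}([w]).\tag{1}$$

**Lemma 3.** *Suppose that the finite words give only finitely many sets $[w]$. Then every infinite word $w$ has a finite prefix $w'$ with $[w]=[w']$.*

**Proof.** Let $w=a_0a_1\ldots$. For each $k$, the chain
$$[a_k]\supseteq[a_ka_{k+1}]\supseteq[a_ka_{k+1}a_{k+2}]\supseteq\cdots$$
is eventually constant. Call its final value $X_k$. Apply (1) to $a_k\ldots a_n$, with $n$ so large that the chains for $k$ and $k+1$ have both settled. This gives
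$$X_k=a_k\cap\mathit{Pre}(X_{k+1}).$$
So every state of $X_k$ lies in $a_k$ and has a successor in $X_{k+1}$. Following such successors forever shows that $X_0\subseteq[w]$. On the other hand, $X_0=[w']\supseteq[w]$ for some finite prefix $w'$. □

**Theorem 3A.** *Closure3 terminates exactly on the systems in STS3, and trace equivalence is decidable on them.*

**Proof.** By definition, $u\cong_3v$ iff $u$ and $v$ lie in the same sets $[w]$.

(S) Every member of $F_3$ is a union of sets $[w]$ with $w$ finite. This holds for the observables. It is preserved by both operations, because they distribute over unions, $\mathit{Pre}([w])=\bigcup_a[aw]$, and $[w]\cap p$ is either $[w]$ or empty.

(C) By (1), $[w]\in F_3$ for every finite $w$. If $F_3$ is finite, Lemma 3 extends this to every infinite $w$. □

The proof also shows that $\approx_3$ is precisely equivalence with respect to finite traces. In [HMR01], the systems on which that relation has finite index form a separately treated class, STS3f. Lemma 0 and Theorem 3A identify it.

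**Corollary 3A.** *STS3f = STS3. On this class, states with the same finite traces have the same infinite traces.*

**Remark: Büchi automata.** The route through automata also needs a finiteness argument, because Büchi automata do not induce trace equivalence on arbitrary transition systems. Suppose that, after a common first observation, $u$ can produce all infinite words over two observations, and $v$ only the ultimately periodic ones. Every nonempty ω-regular language contains an ultimately periodic word [Büc62]. So an automaton accepts a trace of $u$ iff it accepts a trace of $v$.

**Remark: Overlapping observables.** The printed definition of a trace in [HMR01] names just one true observable at each position. This gives the same equivalence as ours whenever the observations are themselves observables, as the locations of a hybrid automaton are.

Read literally for arbitrary $P$, it would make Theorem 3A false. Take the countdown system with $G=\{g,h\}$ and transitions from every state to $g$ and to $h$. Let $P$ consist of $p=\{0,g\}$, $q=\{0,h\}$, and their complements. Each observable contains $g$ or $h$, so a state $u$ can produce every sequence of observables whose first entry contains $u$. There are thus only four classes. Yet Closure3 generates all the sets $\mathit{Pre}^n(p\cap q)=\{n\}$.

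Our proof also gives the correct statement for the literal definition. Replace the operations of Closure3 by $X\mapsto p\cap\mathit{Pre}(X)$ for $p\in P$. By (1), the generated sets are exactly the sets $[w]$ for finite words $w$ over $P$, which gives (S). Lemma 3 never uses that the letters are disjoint, so it gives (C).

### 3.3 Decidable Properties: The Deterministic Fragment

The logic $L_3$ is $L_2$ with conjunction restricted to the form $p\wedge\varphi$. All list entries now stay in $F_3$, and the induction of Section 1.3 applies.

**Theorem 3B.** *On STS3, ModelCheck terminates for all $L_3$-formulas and decides model checking for $L_3$ and its dual.*

### 3.4 Example: A System outside STS2

Take the countdown system with $G=\{+,-\}^2$, all transitions $(x,y)\to(y,z)$, and all transitions from $\mathbb N$ to $G$. Let $P=\{p,\bar p\}$ with $p=\mathbb N\cup\{(+,+),(+,-)\}$. The traces of any integer are all the words that begin with $p$, so $\cong_3$ has at most five classes.

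The successors of a state in $G$ share one observation. Hence $F_2$ contains $\mathit{Pre}(p)\cap\mathit{Pre}(\bar p)=\mathbb N$, and all the sets $\mathit{Pre}^n(\mathbb N)=\{n,n+1,\ldots\}$.

## 4 Class-4 Symbolic Transition Systems

### 4.1 Finite Characterization: Exact Distances

**Definition: Distance equivalence.** We write $u\cong_4v$ if, for all $p\in P$ and $n\ge0$, a path of length $n$ leads from $u$ into $p$ iff one leads from $v$ into $p$. □

### 4.2 Symbolic State-space Exploration: Iterated Predecessors

A path of length $n$ leads from $u$ into $p$ iff $u\in\mathit{Pre}^n(p)$. These sets make up $F_4$, so $\cong_4$ equals $\approx_4$.

**Theorem 4A.** *Closure4 terminates exactly on the systems in STS4, and distance equivalence is decidable on them.*

### 4.3 Decidable Properties: The Conjunction-free Fragment

The logic $L_4$ is $L_3$ without conjunction and $\nu$. All list entries stay in $F_4$, and the induction of Section 1.3 applies.

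**Theorem 4B.** *On STS4, ModelCheck terminates for all $L_4$-formulas and decides model checking for $L_4$ and its dual.*

### 4.4 Example: A System outside STS3

Take the countdown system with $G=\{g\}$, transitions from every state to $g$, and $g\to0$. Let $P=\{\mathbb N,\{g\}\}$. Every positive integer reaches both observables at every positive distance, so $\cong_4$ has at most three classes. But iterating $X\mapsto\mathit{Pre}(X)\cap\mathbb N$ from $\mathbb N$ puts all the sets $\{n,n+1,\ldots\}$ into $F_3$.

## 5 Class-5 Symbolic Transition Systems

### 5.1 Finite Characterization: Bounded Distances

**Definition: Bounded-reach equivalence.** We write $u\cong_5v$ if, whenever one of the two states reaches an observable by a path of length $n$, the other reaches it by a path of length at most $n$. □

### 5.2 Symbolic State-space Exploration: Ascending Chains

The original theorem for this class includes a third condition, which comes from [ACJY96]. A *well-quasi-order* is a reflexive and transitive relation $\preceq$ such that every infinite sequence $u_0,u_1,\ldots$ has indices $m<n$ with $u_m\preceq u_n$.

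**Theorem 5A.** *The following are equivalent, and they imply that $\cong_5$ is decidable.*

1. *$\mathcal S$ is in STS5.*
2. *Reach terminates on $\mathcal S$.*
3. *Some well-quasi-order on $Q$ makes every set $\mathit{Pre}^{\le n}(p)$ upward-closed.*

**Proof.** By definition, $\cong_5$ equals $\approx_5$. Lemma 0 gives decidability and the equivalence of 1 and 2.

(1 ⇒ 3) Take $\cong_5$ itself. An equivalence of finite index is a well-quasi-order by the pigeonhole principle.

(3 ⇒ 2) If Reach does not stop for $p$, choose $u_n\in\mathit{Pre}^{\le n+1}(p)\setminus\mathit{Pre}^{\le n}(p)$ for every $n$. Take $m<n$ with $u_m\preceq u_n$. Upward closure gives $u_n\in\mathit{Pre}^{\le m+1}(p)\subseteq\mathit{Pre}^{\le n}(p)$, a contradiction. □

### 5.3 Decidable Properties: Reachability

The logic $L_5$ is built from the observables by $\vee$, $\exists\Diamond_{\le d}$, and $\exists\Diamond$. The two modalities denote $\mathit{Pre}^{\le d}$ and $\mathit{Pre}^{\le\infty}=\bigcup_n\mathit{Pre}^n$. They distribute over unions, and $\mathit{Pre}^{\le d}\circ\mathit{Pre}^{\le e}=\mathit{Pre}^{\le d+e}$ for $d,e\le\infty$. So every formula can be rewritten as a finite union of sets $\mathit{Pre}^{\le d}(p)$ with $d\le\infty$. When Reach terminates, it has computed all of these sets.

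**Theorem 5B.** *Model checking for $L_5$ and its dual is decidable on STS5.*

### 5.4 Example: A System outside STS4

Take the countdown system with $G=\emptyset$ and $P=\{Q,\emptyset\}$, a variant of an example in [HMR01]. Then $F_5=P$, whereas $F_4$ contains all the sets $\mathit{Pre}^n(Q)=\{n,n+1,\ldots\}$. This completes the proof of the Classification Theorem.
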